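\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{qst}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nc}[1]{\langle\langle#1\rangle\rangle}
\newcommand{\cz}{\mathrm{CAT}(0)}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Cubulating one-relator products without local indicability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a one-relator product of torsion-free groups whose relator has exponent at least $3$ is cubulable, virtually compact special, or residually finite exactly when both factors are. For exponent at least $4$ the factors may be arbitrary, provided that no letter of the relator has order $2$.
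\end{abstract}

\section{Introduction}

A group is \emph{cubulable} if it acts properly and cocompactly on a $\cz$ cube complex, and \emph{virtually compact special} if it has a finite index subgroup which is the fundamental group of a compact special cube complex \cite{HaW08}. One-relator groups with torsion were cubulated by Lauer and Wise for exponents $n\geq4$ \cite{LW}, and Wise proved that they are all virtually compact special, hence residually finite \cite{Wi21}. A recent preprint extends this to all hyperbolic one-relator groups \cite{OAI}.

For a one-relator product $G=A*B/\nc{w^n}$, one would like to know which of these properties pass from the factors to $G$. There are two approaches. The first is $C'(\frac16)$ small cancellation, which requires $n\geq6$. In that setting Martin and Steenbock proved that cubulability is inherited \cite{MS} (see also \cite{JW}), Oreg\'on-Reyes did the same for virtual compact specialness \cite{OR}, and Einstein and Ng for residual finiteness \cite{EN}. The second approach reaches lower exponents but restricts the factors. Stucky cubulated $G$ when $n\geq4$ and the factors are cubulable and \emph{locally indicable}, meaning that their nontrivial finitely generated subgroups map onto $\ZZ$ \cite{Stu}. He asked whether this holds for $n\in\{2,3\}$, and whether virtual specialness is inherited. For left-orderable factors and $n\geq2$, Gonz\'alez, Mittal and Wood recently proved a spelling theorem and relative hyperbolicity \cite{GMW}.

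We show that neither local indicability nor orderability is needed once $n\geq3$. By a \emph{letter} of a cyclically reduced word $w\in A*B$ we mean one of its syllables or the inverse of one. Our main theorem is the following.

\begin{thm}\label{main}
Let $A$ and $B$ be groups, let $w\in A*B$ be cyclically reduced of length at least $2$, and let $G=A*B/\nc{w^n}$. Suppose that either
\begin{itemize}
\item[(a)] $n\geq4$ and no letter has order $2$, or
\item[(b)] $n=3$ and no letter, nor any product of two letters from the same factor, has order $2$, $3$, $4$ or $5$.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] $G$ is cubulable if and only if $A$ and $B$ are;
\item[(2)] $G$ is virtually compact special if and only if $A$ and $B$ are;
\item[(3)] $G$ is residually finite if and only if $A$ and $B$ are.
\end{itemize}
\end{thm}

\begin{cor}\label{tf}
If $A$ and $B$ are torsion-free, then (1), (2) and (3) hold for every $w$ not conjugate into a factor and every $n\geq3$.
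\end{cor}

This answers both of Stucky's questions for one-relator products of exponent at least $3$. It also covers factors outside the reach of the second approach, such as residually finite groups with property (T) and non-orderable torsion-free hyperbolic $3$-manifold groups. Finite factors are allowed as well.

\begin{cor}\label{finite}
Let $A$ and $B$ be finite and let $w$ not be conjugate into a factor. If $|A||B|$ is odd and $n\geq4$, or if $|A||B|$ is prime to $30$ and $n\geq3$, then $G$ is hyperbolic and virtually compact special, and hence linear over $\ZZ$. This applies in particular to generalized triangle groups $\langle a,b\mid a^p,b^q,w^n\rangle$.
\end{cor}

Some restriction on torsion is necessary in both (a) and (b). The Euclidean triangle groups $\ZZ_2*\ZZ_3/\nc{(ab)^6}$ and $\ZZ_3*\ZZ_3/\nc{(ab)^3}$ are not cubulable \cite{Ha}. Our arguments do not reach $n=2$, and we leave that case open.

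\begin{qst}
Does Corollary \ref{tf} hold when $n=2$?
\end{qst}

\subsection{Methods}

We place walls in a $2$-complex $X$ for $G$ and apply Sageev's construction \cite{Sa}. There are two difficulties.

The first is to control diagrams when conjugates of $w$ have long overlaps. For orderable factors one can decide coherently which of two overlapping relator cells lies above the other. This idea goes back to Duncan and Howie \cite{DH91} and underlies the stackings of Louder--Wilton \cite{LoW} and Chen--Lodha \cite{CL}. For general factors such an order can run in a cycle around a vertex. We show, by counting subwords, that long overlaps can take part in only two relations of length three among the letters. These two relations already hold in a locally indicable group, which supplies an order that is coherent where it has to be. The result is a Greendlinger lemma, Theorem \ref{green}. For $n\geq4$ that theorem is essentially a combination of \cite{DH92} with Wise's $B(6)$ theory \cite{Wi04}, and the work is in the case $n=3$.

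The second difficulty is linear separation, which is one of the obstacles to $n=3$ identified in \cite{LW,Stu}. We do not try to show that some wall crosses a geodesic only once. Instead we let a wall leave a cell one edge before or after the antipodal edge. A growth argument shows that this freedom suffices to steer walls away from a geodesic, and a parity argument then finds walls that cross it an odd number of times.

\subsection{Outline}

Section \ref{s:pre} fixes notation. In Section \ref{s:long} we study long overlaps and construct the order, and in Section \ref{s:shell} we prove the Greendlinger lemma. Section \ref{s:geom} deduces relative hyperbolicity and shows that chains of cells stay near geodesics. Walls are built in Section \ref{s:wall}, and linear separation is proved in Section \ref{s:sep}. Parts (1), (2) and (3) of Theorem \ref{main} are Corollary \ref{c:cub}, Theorem \ref{t:special} and Theorem \ref{t:rf}.

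\section{Preliminaries}\label{s:pre}

We assume (a) or (b) throughout. Replacing $w$ by its root, we may also assume that $w$ is not a proper power. Write
\[F=A*B,\qquad w=x_1\cdots x_L,\qquad h=nL/2 .\]
The length $L$ is even, so $h$ is an integer. Let $T$ be the Bass--Serre tree, whose edges are the elements of $F$; the edge $g$ joins $gA$ to $gB$.

\begin{dfn} (\textbf{Line/position}).
Put $u_i=x_1\cdots x_i$ and $u_{i+L}=wu_i$. The edges $u_i$, $i\in\ZZ$, form the oriented axis of $w$. A \emph{line} is a translate of this axis by some $g\in F$, and the edge $gu_i$ has \emph{position} $i\in\ZZ/L$ in it.
\end{dfn}

An element of $F$ that reverses a segment of a line swaps two adjacent edges, and so produces a letter of order $2$. There is therefore no such element. It follows that the axis has stabilizer $\langle w\rangle$, that positions are well defined, and that each edge lies in exactly one line in each position.

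\begin{dfn} (\textbf{Overlap/exit pair/long}).
An \emph{overlap} is an intersection of two distinct lines that contains an edge. It is \emph{parallel} if the lines orient it in the same way, and \emph{antiparallel} otherwise. If $e$ is the last edge at one end of an overlap, the lines continue along $ey$ and $ey'$ for distinct letters $y,y'$. We call $\{y,y'\}$ the \emph{exit pair} at that end. The two ends of a parallel overlap are its \emph{head} and \emph{tail}.

Let $m$ be the largest number of edges in a parallel overlap, or $0$ if there is none. An overlap is \emph{long} if it is parallel and has at least $L-m$ edges. All other overlaps are \emph{short}.
\end{dfn}

Long overlaps exist only if $m\geq L/2$.

\begin{lem}\label{basic}
A parallel overlap has at most $L-1$ edges. In an antiparallel overlap no position occurs for both lines, so it has at most $L/2$ edges. If it has exactly $L/2$, then the two lines pass each of its ends at the same syllable $x_i$.
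\end{lem}

\begin{proof}
A parallel overlap with $L$ edges gives two cyclic permutations of $w$ that agree in $L-1$ syllables. They have the same multiset of syllables, so they are equal, and $w$ is a proper power.

In an antiparallel overlap, suppose that $e$ has the same position in one line as $e'$ has in the other. Then $e\neq e'$, and $e'e^{-1}$ reverses the segment from $e$ to $e'$, which is impossible. If there are exactly $L/2$ edges, the two sets of positions are complementary intervals of $\ZZ/L$, which gives the last statement.
\end{proof}

\section{Long overlaps}\label{s:long}

The first lemma uses the standard count of subwords by their extensions (cf.\ \cite{Ca}).

\begin{lem}\label{pairs}
All long overlaps have the same exit pair at the head, and the same exit pair at the tail.
\end{lem}

\begin{proof}
Let $p(j)$ be the number of $F$-orbits of positively oriented $j$-edge segments of lines. Then $p(1)=2$ and $p(j)\leq L$. An orbit that can be extended forwards by $r$ different letters contributes $r-1$ to $p(j+1)-p(j)$.

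The terminal segments of a parallel overlap with $m$ edges show that $p(j+1)-p(j)\geq1$ for $1\leq j\leq m$. Suppose that a parallel overlap with $k\geq L-m$ edges has a different exit pair at its head. For $1\leq j\leq k$ we then have either two orbits with two extensions, or one orbit with three. Hence $L\geq p(m+1)\geq2+m+k>L$, a contradiction. Tails are treated in the same way.
\end{proof}

\begin{lem}\label{anti}
If $m\geq L/2$, then an antiparallel overlap has at most $\max(L/4,\,L-m)$ edges.
\end{lem}

\begin{proof}
A parallel overlap with $m$ edges gives a segment of the axis which reads the same letters as its shift by some $s$, where $0<s\leq L/2$. The union $U$ of the two segments has $m+s$ edges and period $s$. Thus $U$ lies on the axis of a word of length $s$ with no letter of order $2$. Applying Lemma \ref{basic} to the root of that word, we find that
\begin{equation}\label{half}
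\text{a segment of $U$ carried to a reversed segment of $U$ has at most $s/2$ edges.}
\end{equation}
Consider an antiparallel overlap with $k$ edges. Its two sets of positions are arcs $I,I'$ with disjoint interiors in the circle obtained from the axis modulo $w$.

Suppose that $m+s\leq L$, and let $\Gamma$ be the closed arc complementary to $U$ in the circle. It has $L-m-s$ edges and may be a single vertex. Delete from the overlap all points that project into $\Gamma$ from either line. At most $L-m-s$ edges are lost. If $\Gamma$ meets both $I$ and $I'$, it meets them only in initial and terminal segments, so in all cases at most two components remain. By (\ref{half}), $k\leq(L-m-s)+s=L-m$.

Suppose that $m+s>L$. Consecutive $w$-translates of $U$ share $m+s-L$ edges. Each of $I,I'$ lifts into one translate of $U$ unless it contains this shared part in its interior, and at most one of them does so. If neither does, then $k\leq s/2\leq L/4$. Otherwise the overlap is a union of two segments which share $m+s-L$ edges and to which (\ref{half}) applies. Hence $k\leq s-(m+s-L)=L-m$.
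\end{proof}

We use the following results. Torsion-free one-relator groups are locally indicable \cite{Br,Ho}, and locally indicable groups are left-orderable \cite{BH}. If $\hat A,\hat B$ are locally indicable and $\hat w\in\hat A*\hat B$ is cyclically reduced, of length at least $2$, and not a proper power, then $\hat A*\hat B/\nc{\hat w}$ is locally indicable, and no nonempty proper subword of $\hat w$ is trivial in it \cite[Theorem 4.2, Corollary 3.4]{Ho}.

\begin{prop}\label{height}
There is a total order on $\ZZ/L$ with the following properties.
\begin{itemize}
\item[(i)] If two lines overlap, then the same one has the greater position at every edge of the overlap. We say that it lies \emph{above} the other.
\item[(ii)] Let $n=3$. Suppose that three lines join three distinct edges at a vertex in pairs, and that one of their three overlaps is long. Then one of the lines lies above both of the others.
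\end{itemize}
\end{prop}

\begin{proof}
Start with the free group having one generator for each pair $\{y,y^{-1}\}$ of letters in $A$, and write $\hat y$ for the element corresponding to $y$. If $n=3$, impose the relation $\hat c=\hat y^{-1}\hat y'$ whenever $\{y,y'\}\subset A$ is an exit pair of a long overlap and $c=y^{-1}y'$ is a letter. By Lemma \ref{pairs} there are at most two such relations.

These relations hold in $A$, and no letter has order $3$. So in each of them some generator occurs exactly once, and none occurs three times. Eliminating a generator by means of one relation leaves at most one relator, of length at most $5$. If it is nontrivial, it is conjugate to $u^k$ with $u$ cyclically reduced and not a proper power. If $k\geq2$, then $u$ has length at most $2$ and $k\leq5$, so (b) implies that $u$ maps to $1\in A$. Replace the relator by $u$. We obtain a locally indicable group $\hat A$ in which the imposed relations hold, with a homomorphism to $A$ sending $\hat y$ to $y$. Construct $\hat B$ likewise.

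The word $\hat w=\hat x_1\cdots\hat x_L$ maps to $w$, so it is cyclically reduced and not a proper power. Choose a left order on $\hat A*\hat B/\nc{\hat w}$. In this group the elements $\eta(i)=(\hat x_1\cdots\hat x_i)^{-1}$, $i\in\ZZ/L$, are distinct, and we use them to order $\ZZ/L$. Write $\eta(\ell,e)$ for the value of $\eta$ at the position of $e$ in $\ell$. For consecutive edges $e$ and $ey$ of $\ell$, in either direction,
\[\eta(\ell,ey)=\hat y^{-1}\eta(\ell,e).\]
Left invariance gives (i).

In (ii), let $\ell_1$ and $\ell_2$ leave their long overlap along $ey$ and $ey'$, and let $\ell_3$ contain these two edges. Then $y^{-1}y'$ is a letter, so the imposed relation gives $\hat y\,\eta(\ell_3,ey)=\hat y'\,\eta(\ell_3,ey')$. The three lines compare exactly as this element, $\eta(\ell_1,e)$ and $\eta(\ell_2,e)$ do.
\end{proof}

The edges of a line in the greatest and least positions are its \emph{top} and \emph{bottom} edges. Any $L$ consecutive edges include one of each. A line lies above every other line through its top edges, and below every other line through its bottom edges. Reversing the order if necessary, we assume that
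\begin{equation}\label{norm}
\text{along a line, each top edge is followed within $L/2$ steps by a bottom edge.}
\end{equation}

\section{Many shells}\label{s:shell}

The factors $A$ and $B$ embed in $G$; see \cite{DH92}. Indeed, otherwise there is a reduced spherical diagram for $w^n$ over $F$ with just one nontrivially labeled vertex. Suppress the other vertices of degree $2$. No overlap contains both a top and a bottom edge of one line, so every face has at least $2n\geq6$ sides. This contradicts Euler's formula
\begin{equation}\label{euler}
\sum_{f}(6-\mathrm{sides}(f))+\sum_v(6-2\deg v)=12 .
\end{equation}
Hence $N=\nc{w^n}$ acts freely on $T$. Form $X$ from $T/N$ by attaching one $2$-cell for each $N$-orbit of lines, along the image of a segment with $2h$ edges. We call these $2$-cells simply \emph{cells}. The complex $X$ is simply connected, and $G$ acts on it, freely and transitively on edges, with vertex stabilizers conjugate to $A$ and $B$.

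Paths and diagrams are taken in the subdivision of $X$ at the midpoints of edges. A path \emph{meets} an edge of $X$ if it meets its interior. A \emph{diagram} is a finite contractible planar $2$-complex $D$ with a combinatorial map to $X$, and its $2$-cells are \emph{faces}. It is \emph{reduced} if the two sides of each interior edge lift to distinct lines. Diagrams of minimal area are reduced.

Faces of reduced diagrams are embedded. Otherwise an innermost closed subpath of the boundary of a face encloses a subdiagram. Capping it off gives a sphere in which only one face and one vertex contribute positively to (\ref{euler}), and they contribute at most $10$.

\begin{dfn} (\textbf{Arc/turn/change/run/node}).
An \emph{arc} of a reduced diagram is a maximal path of interior edges whose interior vertices have degree $2$. It lifts into an overlap, and is long or short accordingly. Its \emph{sign} for an adjacent face is $+$ if the line of that face lies above the other line, and $-$ otherwise. A \emph{turn} is a corner of a face between two arcs. It is a \emph{change} if these arcs have different signs for that face. A \emph{run} is a maximal sequence of consecutive arcs of a face with the same sign. A \emph{node} is an interior vertex of degree at least $3$. It is \emph{directed} if all its corners are changes.
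\end{dfn}

At any node, the number of corners that are not changes is even. So an undirected node of degree $3$ has exactly one change. If $n=3$, a directed node of degree $3$ has no long arc, by Proposition \ref{height}(ii).

\begin{dfn} (\textbf{Outer/gap/shell/spur}).
A face is \emph{outer} if it has an edge in $\partial D$, and \emph{inner} otherwise. An \emph{outer path} of a face is a maximal nontrivial common subpath of its boundary path and that of $D$. The complementary subpaths, which may be single cut vertices, are its \emph{gaps}. A \emph{shell} is an outer face with exactly one gap, which meets fewer than $h$ edges. A \emph{spur} is a vertex of degree $1$.
\end{dfn}

The outer path of a shell contains at least $h+1$ whole edges. An inner face has at least $2n$ changes.

\begin{thm}\label{green}
Let $D$ be a reduced diagram which is not a single vertex or a single face. Then the total number of shells and spurs of $D$ is at least $2$. If $D$ has an inner face, it is at least $3$.
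\end{thm}

We give each corner a \emph{weight} $\tau$, to be thought of as an exterior angle in units of $\pi/3$. The curvature of a face is $6-\sum\tau$, and that of a vertex $v$ is $6-3\chi(\mathrm{link}\,v)-\sum(3-\tau)$. By the combinatorial Gauss--Bonnet theorem \cite{McW}, the curvatures sum to $6$.

Corners at vertices of degree $2$ have weight $0$. Any other corner at a boundary vertex starts with weight $\frac32$ if it lies between an arc and a boundary edge, and with weight $3$ otherwise. Then a spur has curvature $3$, and every other boundary vertex has curvature at most $0$. A node of degree $K$ has nonpositive curvature if its weights sum to at most $3K-6$. The \emph{weight of a gap} is the sum of the weights of its corners, endpoints included, minus $3$. An outer face with $g$ gaps has curvature $6-3g$ minus the weights of its gaps.

\subsection{The case $n\geq4$ or $m<3L/4$}

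\begin{lem}\label{three}
In this case, a gap meeting at least $h$ edges has at least three arcs. If it has exactly three, then one of its turns is a change, and neither turn is at a directed node of degree $3$.
\end{lem}

\begin{proof}
If $n\geq4$, the gap meets two top and two bottom edges, so it has at least four arcs. Let $n=3$. The gap contains a change, and each arc meets fewer than $3L/4$ edges, so there are at least three arcs.

Suppose that there are three, and that two of them meet at a directed node of degree $3$. These two are short. If $m\geq L/2$, then by Lemma \ref{anti} the gap meets at most $2(L-m)+m\leq h$ edges. If $m<L/2$, each arc meets at most $L/2$ edges. In both cases, equality forces the two arcs at the node to be antiparallel overlaps with $L/2$ edges. By Lemma \ref{basic} all three lines then pass the node at the same syllable $x_i$, and $x_i^3=1$. This contradicts (b).
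\end{proof}

\begin{proof}[Proof of Theorem \ref{green} in this case]
It suffices to treat diagrams homeomorphic to a disk. Indeed, decompose $D$ into disks and isolated edges. Each extremal piece then contains a shell or spur of $D$, because its cut vertex is interior to the outer path of at most one shell. Similarly, a shell of any piece is either a shell of $D$ or has a further extremal piece beyond its outer path.

Define an \emph{end} to be one outer face, or two outer faces with a common edge. We prove two statements about reduced disks.
\begin{itemize}
\item[(i)] If all shells lie in one end, there are no other faces.
\item[(ii)] If all shells lie in two ends, there is no inner face.
\end{itemize}
Let $D$ be a counterexample to either one with as few faces as possible.

\emph{Cuts.} A \emph{cut} is a simple path from $\partial D$ to $\partial D$ that passes through one outer face, or through two outer faces and across an edge between them, and has further faces on both sides. Suppose that there is a cut. Cutting along it and completing the severed faces gives smaller reduced disks $D_1,D_2$. In each of them the severed faces form an end, and every other shell is a shell of $D$. By (i), each $D_k$ contains an unsevered shell. Every end of $D$ lies in $D_1$ or in $D_2$. So the shells of $D$ do not lie in one end, and if they lie in two ends then there is one on each side. The disk $D_k$ that contains an inner face of $D$ is then a smaller counterexample to (ii). Hence there is no cut.

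It follows that each outer face has one gap, which meets $\partial D$ only at its endpoints. It also follows that each arc between two outer faces is \emph{radial}: it ends at a boundary vertex having only those two corners. If there is no inner face, the arcs therefore form a single arc or a star. Every face is then a shell by Lemma \ref{three}, and $D$ is not a counterexample. So $D$ has an inner face. Every node has an inner corner, since otherwise the arcs again form a star. Fix two ends, possibly equal, that contain all the shells.

\emph{Weights.} Call a boundary vertex \emph{wide} if it has at least three corners. At a wide vertex, raise the weights of the two extreme corners by $1$ and lower the remaining weights to $1$. Its curvature stays nonpositive. At a node, give an outer corner weight $1$. Give an inner corner weight $1$ if it is a change, and $0$ otherwise. Finally, an outer face whose gap has no wide endpoint receives a bonus of $1$ in the following situations.
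\begin{itemize}
\item[($\alpha$)] It lies in neither end and has exactly three arcs. The bonus goes to one turn which is a change.
\item[($\beta$)] It lies in an end with two faces and has exactly two arcs. The bonus goes to its only turn.
\end{itemize}
In ($\alpha$) the middle arc is not radial, so the face across it is inner. In ($\beta$) both neighboring faces are outer.

\emph{Nodes.} A node of degree $3$ has no bonus of type ($\beta$). If it has one of type ($\alpha$), then it is undirected by Lemma \ref{three}, and the bonus is at its only change. Its inner corner has weight $0$, so the total is at most $3$.

A node of degree $4$ has at most two bonuses. Otherwise they lie at three consecutive outer corners. The middle face has only two arcs, so it is of type ($\beta$), and one of the other two faces lies in an end with it. That face must be of type ($\beta$) too, although it has an inner neighbor.

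A node of degree $K\geq5$ has total weight at most $2K-1\leq3K-6$. Thus all vertices have nonpositive curvature.

\emph{Faces.} Inner faces have weight at least $6$. An outer face in neither end has a gap of weight at least $3$, by Lemma \ref{three} and ($\alpha$). If a gap is a single arc, then the face across it is inner, so both endpoints are wide and the gap has weight $2$. Hence every gap has weight at least $1$. By ($\beta$), the gaps in an end with two faces have weight at least $2$ each. So each end carries curvature at most $2$, and the total curvature is at most $4$, a contradiction.
\end{proof}

\subsection{The case $n=3$ and $m\geq3L/4$}\label{ss:long}

By Lemma \ref{anti}, short arcs now meet at most $L/4$ edges.

\begin{proof}[Proof of Theorem \ref{green} in this case]
Give each turn a \emph{nominal weight} $\nu$, to which its two arcs contribute as follows. A short arc contributes $\frac12$. A long arc contributes $1$ if the turn is a change, and $0$ otherwise. At nodes put $\tau=\nu$.

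\emph{Nodes.} The total weight at a node of degree $K$ is $K+a-b$. Here $a$ counts the long arcs there that lie between two changes, and $b$ counts those that lie between two non-changes. At an undirected node $a\leq K-3$. So its curvature is nonpositive, and negative if $K\geq4$.

At a directed node we need $a\leq2K-6$. This is clear for $K\geq6$, and $a=0$ for $K=3$. The number of parallel arcs at any node is even, since faces across a parallel arc have opposite orientations in the plane. This settles $K=5$.

Suppose that $K=4$ and $a\geq3$. Then all four arcs are parallel. Lift the node to $T$, and let $e_1,\dots,e_4$ be the edges at which the arcs begin. If two of these coincide, then all four lines share an edge and are totally ordered, so the node is not directed. Otherwise the node is alternately the head and the tail of the four overlaps. Two opposite overlaps, say those containing $e_1$ and $e_3$, are long, and so they have the same exit pair $\{y,y'\}$ here. Then $e_1y=e_3y'$ and $e_1y'=e_3y$. Hence $y'y^{-1}$ has order $2$, contrary to (b).

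\emph{Boundary vertices.} Let a long arc end at a boundary vertex $v$. An adjacent face is \emph{favored} on this arc at $v$ if its sign is $+$ and its line points away from $v$, or if its sign is $-$ and its line points towards $v$. Exactly one of the two adjacent faces is favored. Transfer weight $\frac12$ from the unfavored corner to the favored one. This does not alter the curvature of $v$. A turn at a boundary vertex still has $\tau\geq2\geq\nu$, and
\begin{equation}\label{equal}
\text{$\tau=\nu$ at such a turn only if both its arcs are long and unfavored there.}
\end{equation}
Define the nominal weight of a gap as the sum of $\nu$ over its turns, plus $\frac12$ for each endpoint at which it has a favored long arc, minus $\frac12$ for each endpoint at which it has an unfavored long arc. This is a lower bound for its weight.

\emph{Faces.} Credit each of these contributions to the run containing the arc that makes it. The definitions give the following estimates.
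\begin{itemize}
\item A run between two changes receives at least $1$. It receives at least $2$ unless it is a single short arc.
\item A run between a change and an endpoint of a gap receives at least $\frac12$. It receives at least $\frac32$ unless it is a single short arc or has an unfavored long arc at that endpoint.
\item A gap that is a single run receives at least $0$, because if both of its extreme arcs are long then exactly one endpoint is favored.
\end{itemize}
An inner face has at least six runs and does not consist of six short arcs. So its curvature is at most $-1$. All gaps have nonnegative weight, so shells have curvature at most $3$, and faces with several gaps have nonpositive curvature.

It remains to show that a gap meeting at least $3L/2$ edges has nominal weight at least $3$. Orient it along its line. An initial long arc is then favored when its sign is $+$, and a final long arc when its sign is $-$. There are at least two runs, and four or more runs give at least $\frac12+1+1+\frac12$.

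Suppose that there are two runs. Then the gap meets just one top and one bottom edge. Both lie among its first $L$ edges and among its last $L$ edges, so they are fewer than $L/2$ steps apart. By (\ref{norm}) the top edge comes first, and the signs are $+,-$. Each run meets more than $L/2$ edges, so each receives at least $\frac32$.

Suppose that there are three runs. One of the two extreme runs has the favored sign. The total is at least $3$ unless both this run and the middle run are single short arcs. In that event the remaining run meets at least $L$ edges, including a top and a bottom edge, which is impossible.

Thus only shells and spurs have positive curvature, each has at most $3$, and inner faces have negative curvature. The theorem follows.
\end{proof}

\begin{lem}\label{zero}
With these weights, suppose that every node has curvature $0$. Then a nontrivial gap of weight $0$ is either a single arc, or consists of a short arc and an unfavored long arc meeting at a node of degree $3$.
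\end{lem}

\begin{proof}
By the estimates above, the gap has no change and no short arc other than its extreme arcs, and $\tau=\nu$ at each turn. So its turns lie at undirected nodes, which must have degree $3$. A non-change between two long arcs at such a node gives $a=0$ and $b\geq1$, and hence negative curvature. So there are at most two arcs. If there are two, one is short and contributes $\frac12$, so the other is long and unfavored.
\end{proof}

\section{Geometry of the complex}\label{s:geom}

\subsection{Relative hyperbolicity}

\begin{lem}\label{rh}
The boundary of each cell embeds in $X$. The graph $X^{(1)}$ is fine and hyperbolic, and $G$ is hyperbolic relative to $\{A,B\}$.
\end{lem}

\begin{proof}
If a boundary did not embed, there would be a nontrivial closed path of length at most $h$ without backtracking. A reduced diagram for it has no shell and at most one spur, contrary to Theorem \ref{green}. In particular, each edge lies in exactly $L$ cells.

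Theorem \ref{green} also shows that a nontrivial closed edge path can be shortened by removing a backtrack or by pushing it across one cell. So $X$ satisfies a linear isoperimetric inequality. The remaining statements follow from \cite[Section 4]{Bo}. Recall that \emph{fine} means that each edge lies in only finitely many circuits of each length.
\end{proof}

\subsection{Chains}

\begin{dfn} (\textbf{Chord/chain}).
A \emph{chord} is a cell together with two vertices or edge midpoints in its boundary, such that each of the two boundary paths between them meets at least $h$ edges. A \emph{chain} is a sequence of cells $R_1,\dots,R_k$ and points $p_0,\dots,p_k$, where $k\geq1$, each $(R_l,p_{l-1},p_l)$ is a chord, and $R_l\neq R_{l+1}$.
\end{dfn}

\begin{con}\label{collar}
Let $R_1,\dots,R_k$ be distinct cells, let $q_{l-1}\neq q_l$ be points of $\partial R_l$, and let $\gamma$ be a geodesic from $q_k$ to $q_0$, possibly trivial. Choose boundary paths $P_l\subset\partial R_l$ from $q_{l-1}$ to $q_l$, and a diagram $D_0$ for $P_1\cdots P_k\gamma$, so that the area of $D_0$ is least among all choices. Attach each $R_l$ along $P_l$ to obtain a diagram $D$.

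This diagram is reduced. Indeed, the $R_l$ are distinct, and a cancellation between $R_l$ and a face of $D_0$ would lower the area on replacing $P_l$ by its complement. There are no spurs. No face of $D_0$ is a shell of $D$, because $\gamma$ is geodesic. If $(R_l,q_{l-1},q_l)$ is a chord, then $R_l$ is not a shell, unless $\gamma$ is nontrivial and $l\in\{1,k\}$.
\end{con}

\begin{lem}\label{simple}
The cells of a chain are distinct, and so are its points.
\end{lem}

\begin{proof}
In a shortest counterexample, $R_1=R_k$ or $p_0=p_k$. If $R_1=R_k$, apply Construction \ref{collar} to $R_2,\dots,R_{k-1},R_1$ and the points $p_1,\dots,p_{k-1},p_1$. Only $R_1$ can be a shell. Otherwise apply it to the whole chain, and there is no shell. Both cases contradict Theorem \ref{green}.
\end{proof}

\begin{lem}\label{touch}
If cells $R_i$ and $R_j$ of a chain intersect, then $|j-i|\leq3$.
\end{lem}

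\begin{proof}
Let $i<j$ and let $x$ be a common vertex of the subdivision. If $x=p_i$ we may replace $i$ by $i+1$, and if $x=p_{j-1}$ we may replace $j$ by $j-1$. So it suffices to assume that $j-i\geq2$ and $x\notin\{p_i,p_{j-1}\}$, and to prove that $j-i=2$. Apply Construction \ref{collar} to $R_i,\dots,R_j$ and the points $x,p_i,\dots,p_{j-1},x$. Only $R_i$ and $R_j$ can be shells. So there is no inner face, and $D_0$ is a tree.

Suppose that $n\geq4$ or $m<3L/4$. Choose faces $R_a,R_b$ with a common vertex in $D$ and with $b-a\geq2$ as small as possible. The path $P_{a+1}$ lies in a closed subpath of the boundary path of $D_0$ that runs from $P_a$ to $P_b$. By minimality, it shares edges only with $P_a$ and $P_{a+2}$. It therefore has at most two arcs, contrary to Lemma \ref{three}.

Otherwise use the weights of Section \ref{ss:long}. By Gauss--Bonnet, $R_i$ and $R_j$ have gaps of weight $0$, and all other curvatures vanish. In particular, $\tau=\nu$ at every turn. By (\ref{equal}), we have:
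\begin{quote}
A face that is favored on a long arc at a boundary vertex has an endpoint of its gap there.
\end{quote}

Suppose that some face $Q$ has a turn at $x$. Both arcs of this turn are long and unfavored for $Q$. So the faces across them are favored at $x$, and these must be $R_i$ and $R_j$. By Lemma \ref{zero}, the two arcs are the whole gaps of $R_i$ and $R_j$. At their other ends, $p_i$ and $p_{j-1}$, the face $Q$ is favored. Hence $R_{i+1}=Q=R_{j-1}$.

Suppose that no face has a turn at $x$, so that $R_i$ and $R_j$ share an arc starting at $x$. By Lemma \ref{zero}, neither gap has a turn at a boundary vertex. Since $p_i\neq p_{j-1}$, both gaps therefore have two arcs. The shared arc cannot be unfavored for both faces, so it is short. It ends at a node of degree $3$, whose third face $Q$ is favored at $p_i$ and at $p_{j-1}$. Again $R_{i+1}=Q=R_{j-1}$.
\end{proof}

For a path $\gamma$, let $\NN(\gamma)$ be the set of cells that can be reached from a cell containing an edge met by $\gamma$ in at most four steps, where a step passes between two cells with a common edge. Since each edge lies in $L$ cells, $|\NN(\gamma)|\leq C|\gamma|$ for a constant $C$.

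\begin{prop}\label{near}
Every cell of a chain belongs to $\NN(\gamma)$, for any geodesic $\gamma$ joining $p_k$ to $p_0$. In particular, $k\leq C\,d(p_0,p_k)$.
\end{prop}

\begin{proof}
Apply Construction \ref{collar}. There are at most two shells, so there is no inner face, and each face of $D_0$ has an edge on $\gamma$. Let $\Sigma$ be the union of $\gamma$ and the closed faces of $D_0$. It is connected, and the rest of $D_0$ consists of trees, each attached at one vertex. If $P_l$ has an edge in $\Sigma$, then $R_l$ is reached in at most one step.

Otherwise $P_l$ lies in a maximal subpath of $P_1\cdots P_k$ with no edge in $\Sigma$. This subpath is closed and traverses each of its edges twice. By Lemma \ref{touch} it involves at most four cells. Consider the cells connected to $R_l$ by sharing edges of this subpath. One of them has an edge in $\Sigma$. For if not, their paths $P_a$ sum to zero modulo $2$, which is impossible because the points of the chain are distinct. So $R_l$ is reached in at most four steps.
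\end{proof}

Applying this to subchains shows that paths running along chains are uniform quasigeodesics in $X^{(1)}$.

\section{Walls}\label{s:wall}

Until the end of Section \ref{s:act}, let $G_0\leq G$ be a finite index subgroup such that, for each vertex $v$ of $X$, the stabilizer $P_v$ of $v$ in $G_0$ is cubulable. Choose $\cz$ cube complexes $Y_v$, equivariantly, on which the $P_v$ act properly and cocompactly.

Replace each vertex $v$ of $X$ by $Y_v$. Attach the edges of $X$, now called \emph{essential}, to vertices of these complexes. Attach the cells by replacing each corner at $v$ with a combinatorial geodesic in $Y_v$. Since $G_0$ acts freely on edges and on corners, these choices can be made equivariantly. The result is a simply connected, locally finite complex $Z$ on which $G_0$ acts properly and cocompactly.

\begin{dfn} (\textbf{Site/matching system}).
A \emph{site} is the midpoint of an essential edge or a hyperplane of some $Y_v$. It maps to a point of $X$. A cell \emph{crosses} a site if its boundary meets it, which happens at most once.

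A \emph{matching system} is $G_0$-equivariant data of the following kind. Each site carries a finite, possibly empty, set of labels. In each cell, the labeled sites that it crosses are matched in pairs, and each pair determines a chord.
\end{dfn}

The labeled sites and matched pairs of a matching system form a graph. Let $\Lambda$ be a component. Its \emph{wall} $W\subset Z$ is the union of its sites, together with a straight segment across a cell for each of its edges.

\begin{prop}\label{walls}
The graph $\Lambda$ is a tree. The wall $W$ contains at most one hyperplane of each $Y_v$, has at most one segment in each cell, and separates $Z$ into two components. Its stabilizer in $G_0$ acts cocompactly on $W$ and is relatively quasiconvex.
\end{prop}

\begin{proof}
An immersed path in $\Lambda$ is a chain. By Lemma \ref{simple}, $\Lambda$ is a tree, its vertices map to distinct points of $X$, and its edges lie in distinct cells. So $W$ is connected, embedded and locally separating, and it separates the simply connected complex $Z$ into two components.

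There are finitely many orbits of labeled sites and of matched pairs, and hyperplane stabilizers act cocompactly on their hyperplanes. This gives cocompactness.

If $\Lambda$ has no edge, the stabilizer is parabolic. Otherwise the boundaries of the cells of $\Lambda$ form a connected subgraph of $X^{(1)}$ with finitely many orbits of edges under the stabilizer. It is quasi-isometrically embedded by Proposition \ref{near}. The existence of such a subgraph in a fine hyperbolic graph characterizes relative quasiconvexity \cite{MPW}.
\end{proof}

We need two kinds of matching systems. The first adapts the way in which Martin and Steenbock balance their walls \cite{MS}.

\begin{lem}\label{hypsys}
There is a matching system in which every hyperplane carries a label.
\end{lem}

\begin{proof}
Give two labels to each hyperplane and $M$ labels to each essential edge, where $M\geq1$ bounds the number $c$ of hyperplanes crossed by any cell. Order the $2hM+2c$ labeled sites of a cell cyclically, and match antipodal ones. A boundary path between matched sites contains $hM+c+1$ labeled sites. A path meeting fewer than $h$ essential edges contains at most $(h-1)M+2c$, which is smaller. So each pair is a chord.
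\end{proof}

An \emph{edge chord} is a chord between two edge midpoints. If the edges of a cell are numbered by $\ZZ/2h$, the edge chords from $f$ are exactly those ending at $f+h-1$, $f+h$ and $f+h+1$. A \emph{pattern} is a finite tree of edge chords in which the chords at any one vertex lie in distinct cells.

\begin{lem}\label{realize}
Every pattern lies in a wall of a $G$-invariant matching system in which only essential edges carry labels.
\end{lem}

\begin{proof}
Such a system with $M$ labels is specified by pairing the \emph{slots} $(i,a)\in\ZZ/L\times\{1,\dots,M\}$. Here $(i,a)$ is paired with some $(i+\delta,b)$ at an offset $\delta\in\{h-1,h,h+1\}$, and the reverse offset is $2h-\delta$. If $n$ is even, a slot may be paired with itself at offset $h$.

Give the vertices of the pattern distinct labels. Each chord then pairs two slots, and no slot is used twice. For each chord, use new labels to add a pair with the same offset at each of the other $L-1$ positions. Now all positions have equally many unused slots. Pair these at offset $h$: each with itself if $n$ is even, and position $i$ with position $i+L/2$ if $n$ is odd.
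\end{proof}

\section{Walls satisfy linear separation}\label{s:sep}

Fix a geodesic edge path $\gamma$ in $X$ from a vertex $x$ to a vertex $y$. Until Proposition \ref{linear}, all chords are edge chords, and we identify edges with their midpoints.

\begin{dfn} (\textbf{State/live/active/closed pattern}).
A \emph{state} $(R,f)$ is a cell together with one of its edges. It is \emph{live} if $f$ lies in $\gamma$, or if some chain from $f$ whose first cell is not $R$ ends on $\gamma$. Otherwise it is \emph{dead}. A chord is \emph{active} if the states at both of its ends are live.

A pattern of depth $0$ at $(R,f)$ consists of $f$ alone, and its only \emph{leaf} is $(R,f)$. A pattern of depth $t+1$ at $(R,f)$ consists of a chord $(R',f,f')$ and a pattern of depth $t$ at $(R',f')$, for every cell $R'\neq R$ containing $f$. Its leaves are the leaves of these patterns. A pattern is \emph{closed} if all its leaves are dead. Its \emph{parity} is the number of its vertices in $\gamma$, modulo $2$.
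\end{dfn}

An active chord lies on a chain with both ends on $\gamma$, so its cell lies in $\NN(\gamma)$.

\begin{lem}\label{steer}
There is a constant $\rho$, independent of $\gamma$, such that each end of an active chord admits a closed pattern of depth $\rho$.
\end{lem}

\begin{proof}
A state $(R,f)$ with no closed pattern of depth $t$ is live. If $t\geq1$, there is moreover a cell $R'\neq R$ containing $f$ such that none of the three chords from $f$ in $R'$ ends at a state with a closed pattern of depth $t-1$.

Suppose that an end $(R_0,f_0)$ of an active chord has no closed pattern of depth $\rho$. Start from $S_0=\{f_0\}$. At each step, choose such a cell $R'$ for every edge of $S_j$, and let $S_{j+1}$ consist of the far ends of all three chords. Each edge of $S_j$, $j\geq1$, is the end of a chain from $f_0$. The last cell of this chain is determined by the edge, since otherwise two such chains would concatenate to a chain from $f_0$ to $f_0$, contrary to Lemma \ref{simple}.

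Let $E$ be the set of edges of $S_j$ for which a given cell $R'$ was chosen. By the same lemma, $E$ does not contain both ends of a chord of $R'$. So $E$ is a proper subset of the $2h$ edges of $R'$, and $E+h+\{-1,0,1\}$ is strictly larger than $E$. Different cells contribute different edges to $S_{j+1}$. Hence
\[|S_\rho|\geq\Bigl(1+\frac1{2h}\Bigr)^{\rho}.\]

On the other hand, each edge of $S_\rho$ belongs to a live state, so it lies on a chain through the given active chord with both ends on $\gamma$. By Proposition \ref{near} it lies in a cell of $\NN(\gamma)$. It is also within distance $(h+1)\rho$ of $f_0$. So $S_\rho$ lies in the cells of $\NN(\gamma')$ for a subpath $\gamma'\subset\gamma$ whose length is bounded linearly in $\rho$. Thus $|S_\rho|$ is bounded linearly in $\rho$, which is a contradiction when $\rho$ is large.
\end{proof}

Up to the action of $G$, there are finitely many patterns of radius at most $\rho+1$. By Lemma \ref{realize}, they all lie in walls of finitely many matching systems with no labeled hyperplanes. Let $\WW_1$ be the set of walls of these systems. They may be regarded as walls in $X$.

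\begin{prop}\label{parity}
There is a constant $C_1$ such that at least $d(x,y)/C_1$ walls of $\WW_1$ separate $x$ from $y$.
\end{prop}

\begin{proof}
Fix an integer $0\leq t<d(x,y)$. Let $\Delta$ be the set of edges joining a vertex at distance $t$ from $x$ to one at distance $t+1$. It contains exactly one edge of $\gamma$ and an even number of edges of each cell.

Choose the pattern of depth $0$ at each dead state, and a closed pattern of depth $\rho$ at each end of an active chord. Write $\beta(R,f)$ for the parity of the chosen pattern, and leave $\beta$ undefined at all other states. Whenever the relevant values of $\beta$ are defined, form the following composite patterns.
\begin{itemize}
\item[(1)] A chord $(R,f,f')$, where $R$ has an edge in $\Delta$, together with the chosen patterns at its ends. The parity is $\beta(R,f)+\beta(R,f')$.
\item[(2)] An edge $e\in\Delta$ together with, for each cell $R$ containing $e$, the chord to the antipodal edge $e_R$ and the chosen pattern at $(R,e_R)$. The parity is $[e\in\gamma]+\sum_R\beta(R,e_R)$.
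\end{itemize}
A wall of $\WW_1$ containing a composite pattern meets $\gamma$ only at vertices of that pattern. We claim that some composite pattern is odd. Its wall then separates $x$ from $y$, and meets $\gamma$ only within a bounded distance of $\Delta$. Any one wall arises in this way for boundedly many $t$, so the claim implies the proposition.

Suppose that all composite patterns are even. Let $R$ have an edge in $\Delta$, and suppose that $\beta(R,f)=1$. Then $(R,f)$ is live. So for any chord $(R,f,f')$, either $(R,f')$ is dead or the chord is active. In both cases $\beta(R,f')$ is defined, and it equals $1$ by (1). Passing from $f$ to $f+h$ to $f+1$, and so on, we see that $\beta=1$ at every edge of $R$. Call such a cell \emph{odd}. Odd cells contain active chords, so there are finitely many.

Let $e\in\Delta$ lie in $\gamma$ or in an odd cell. Then all states $(R,e)$ are live, so all $\beta(R,e_R)$ are defined. By (2), the number of odd cells containing $e$ is congruent to $[e\in\gamma]$ modulo $2$. This congruence holds trivially for all other $e\in\Delta$. Summing over $\Delta$ gives
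\[1\equiv\sum_{R\text{ odd}}|\partial R\cap\Delta|\equiv0\pmod 2,\]
a contradiction.
\end{proof}

Let $\WW_2$ be the set of walls of the system in Lemma \ref{hypsys}, and put $\WW=\WW_1\cup\WW_2$. There are finitely many $G_0$-orbits of walls in $\WW$, and each ball of $Z$ meets finitely many walls.

\begin{prop}\label{linear}
There is a constant $C_2$ such that any two vertices $z,z'$ of $Z$ are separated by at least $d(z,z')/C_2$ walls of $\WW$.
\end{prop}

\begin{proof}
Let $\gamma$ be a geodesic joining the images of $z$ and $z'$ in $X$. Lift it to a path $\tilde\gamma$ from $z$ to $z'$ by inserting geodesics in the complexes $Y_v$, of total length $\sigma$. Let $s$ be the number of walls separating $z$ from $z'$. By Proposition \ref{parity}, $|\gamma|\leq C_1s$.

Each of the $\sigma$ hyperplanes crossed by $\tilde\gamma$ lies in a wall of $\WW_2$. If this wall meets $\tilde\gamma$ a second time, it contains a chain from the hyperplane to another point of $\gamma$. By Proposition \ref{near}, the hyperplane is then crossed by a cell of $\NN(\gamma)$. This accounts for at most $MC|\gamma|$ hyperplanes, where $M$ is as in Lemma \ref{hypsys}. The others lie in distinct separating walls. Hence
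\[d(z,z')\leq|\gamma|+\sigma\leq(1+C_1+MCC_1)\,s.\qedhere\]
\end{proof}

\section{Existence of the action}\label{s:act}

Let $\mathcal C$ be the $\cz$ cube complex dual to $(Z,\WW)$ \cite{Sa,HrW}. The distance in $\mathcal C$ between the vertices corresponding to $z,z'\in Z^{(0)}$ is the number of walls separating them. So $G_0$ acts properly on $\mathcal C$, by Proposition \ref{linear}. For cocompactness we use a theorem of Hruska and Wise, in the form given in \cite[Theorem 3.1]{JW} and used in \cite{Stu}.

\begin{thm}[{\cite[Theorem 7.12]{HrW}}]\label{hw}
Let $\Gamma$ act properly and cocompactly on a wallspace, preserving its length metric, with finitely many orbits of walls. Suppose that $\Gamma$ is hyperbolic relative to finitely many subgroups $P$, each acting cocompactly on a nonempty subspace $Y_P$. Suppose that each wall stabilizer is relatively quasiconvex and acts cocompactly on its wall. Let $\mathcal C_P$ be the cube complex dual to the walls that have unbounded intersection with some metric neighborhood of $Y_P$. If each $P$ acts cocompactly on $\mathcal C_P$, then $\Gamma$ acts cocompactly on the dual cube complex.
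\end{thm}

\begin{lem}\label{shadow}
Let $v$ be a vertex of $X$.
\begin{itemize}
\item[(i)] If $W\in\WW$ contains no hyperplane of $Y_v$, then $W$ has bounded intersection with each metric neighborhood of $Y_v$.
\item[(ii)] There is a constant $r$ such that, whenever crossing walls $W,W'\in\WW$ contain hyperplanes $H,H'$ of $Y_v$, we have $d(H,H')\leq r$.
\end{itemize}
\end{lem}

\begin{proof}
Define the \emph{angle} between two edges of $X$ at $v$ to be the distance in $Y_v$ between their attaching vertices. Corners of cells have bounded angle. By fineness, two edges at $v$ that lie on a circuit of bounded length have bounded angle. Splitting a closed path at its visits to $v$ therefore gives the following fact. If a closed path based at $v$ has bounded length, and passes through $v$ in between only along corners of cells, then its first and last edges have bounded angle.

For (i), let $z,z'$ be points of sites of $W$ within a given distance of $Y_v$. Travel from $Y_v$ to $z$ along a shortest path, follow the chain in $W$ to $z'$, and return to $Y_v$ along a shortest path. By Proposition \ref{near}, the image in $X$ has bounded length. No point of the chain is $v$, so the fact applies and bounds $d(z,z')$.

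For (ii), note that crossing walls intersect. If they intersect in $Y_v$, then so do $H$ and $H'$. Otherwise they meet in a cell or in another vertex space. Following chains from $H$ and from $H'$ then gives two uniform quasigeodesics in $X^{(1)}$ from $v$ to a common vertex other than $v$. Their first edges are attached within a bounded distance of $H$ and $H'$ respectively, and they return to $v$ only along corners of cells. By hyperbolicity, either both have bounded length, or bounded initial segments of them can be joined by a bounded path avoiding $v$. Now apply the fact again.
\end{proof}

\begin{thm}\label{action}
The group $G_0$ acts properly and cocompactly on $\mathcal C$.
\end{thm}

\begin{proof}
The action on $X^{(1)}$ shows that $G_0$ is hyperbolic relative to representatives of the infinite groups $P_v$. By Proposition \ref{walls} and Theorem \ref{hw}, it remains to show that $P_v$ acts cocompactly on $\mathcal C_{P_v}$. By Lemma \ref{shadow}(i), each wall defining this complex contains a hyperplane of $Y_v$.

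Consider a finite family of such walls that cross pairwise. By Lemma \ref{shadow}(ii), the $r$-fold cubical neighborhoods of the carriers of their hyperplanes intersect pairwise. These neighborhoods are convex \cite[Lemma 13.15]{HaW08}, so they have a common vertex by the Helly property. Thus all walls in the family meet a ball of uniform radius centered in $Y_v$. It follows that there are finitely many $P_v$-orbits of pairwise crossing families. Since maximal cubes correspond to maximal such families, the action on $\mathcal C_{P_v}$ is cocompact.
\end{proof}

\begin{cor}\label{c:cub}
The group $G$ is cubulable if and only if $A$ and $B$ are.
\end{cor}

\begin{proof}
If the factors are cubulable, take $G_0=G$. Conversely, when a relatively hyperbolic group acts properly and cocompactly on a $\cz$ cube complex, each peripheral subgroup acts cocompactly on a convex subcomplex \cite[Theorem 1.1]{SW}.
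\end{proof}

\section{Residual finiteness and specialness}\label{s:special}

If $A$ and $B$ are finite, then $G$ is hyperbolic and cubulable. By Agol's theorem \cite[Theorem 1.1]{Ag} it is virtually compact special, and hence linear over $\ZZ$ and residually finite \cite{HaW08}. This proves Corollary \ref{finite}.

In general, call finite quotients $\bar A,\bar B$ of $A,B$ \emph{good} if every nontrivial product of at most ten letters from one factor survives. The image $\bar w$ is then cyclically reduced of length $L$, is not a proper power, and satisfies the same hypothesis, (a) or (b), as $w$. So $\bar G=\bar A*\bar B/\nc{\bar w^n}$ is residually finite and contains $\bar A$ and $\bar B$.

\begin{thm}\label{t:rf}
The group $G$ is residually finite if and only if $A$ and $B$ are.
\end{thm}

\begin{proof}
The factors embed in $G$, which gives one direction. Suppose that they are residually finite, and let $g\neq1$. A geodesic in $X$ from the midpoint of the edge $1$ to the midpoint of the edge $g$ spells $g$ as an alternating product of elements of $A$ and $B$. Choose good quotients in which these elements survive, and which are injective on the set consisting of them and the letters.

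The image path in the complex for $\bar G$ does not backtrack. It does not follow $h+1$ consecutive edges of a cell, since the geodesic would then do the same. If it were closed, a reduced diagram for it would be a single face, or would have a shell or spur away from the base point, by Theorem \ref{green}. Each possibility has just been excluded. So $g$ survives in the residually finite group $\bar G$.
\end{proof}

For the last part of Theorem \ref{main}, call a proper cocompact action on a $\cz$ cube complex \emph{virtually special} if some finite index subgroup acts freely with special quotient. We use three results about such actions.
\begin{itemize}
\item[(S1)] The action of a relatively hyperbolic group is virtually special if each peripheral subgroup acts cocompactly and virtually specially on a convex subcomplex \cite[Theorem 1.2]{OR}; see also \cite{GM}.
\item[(S2)] An action is virtually special if hyperplane stabilizers, and products of two hyperplane stabilizers, are separable \cite[Corollary 4.3]{HaW10}.
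\item[(S3)] For a virtually special action, the product of two subgroups that act cocompactly on convex subcomplexes is separable \cite[Appendix]{OR}.
\end{itemize}

\begin{thm}\label{t:special}
The group $G$ is virtually compact special if and only if $A$ and $B$ are.
\end{thm}

\begin{proof}
Suppose that $A$ and $B$ are virtually compact special. They are residually finite, so they have compact special normal subgroups $A_0,B_0$ of finite index for which the quotients are good. Some finite quotient of $\bar G$ is injective on $A/A_0$ and $B/B_0$. Let $G_0$ be the kernel of the resulting map on $G$. Each $P_v$ is conjugate to $A_0$ or $B_0$, so we may take $Y_v$ to be the universal cover of a compact special complex. By Theorem \ref{action}, $G_0$ acts properly and cocompactly on $\mathcal C$.

By \cite{SW}, $P_v$ acts cocompactly on a convex subcomplex $K\subset\mathcal C$. The hyperplane stabilizers of this action have the form $P_v\cap\mathrm{stab}(W)$ with $W\in\WW$. If $W$ contains no hyperplane of $Y_v$, this group is finite by Lemma \ref{shadow}(i). If $W$ contains a hyperplane $H$ of $Y_v$, then $H$ is unique and lies in finitely many walls, so the group has finite index in the stabilizer of $H$ in $P_v$. In both cases it acts cocompactly on a convex subcomplex of $Y_v$.

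By (S3), applied to $Y_v$, these subgroups and their pairwise products are separable in $P_v$. By (S2), the action of $P_v$ on $K$ is virtually special. By (S1), so is the action of $G_0$ on $\mathcal C$.

Conversely, suppose that a finite index subgroup of $G$ is compact special. By \cite{SW}, its intersections with $A$ and $B$ act cocompactly on convex subcomplexes of the universal cover. The quotients admit local isometries to a special complex, so they are special \cite{HaW08}.
\end{proof}

\end{document}
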